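# Globally Robust Control Functions: Identification and Efficient Inference with an Inconsistent Machine-Learning First Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference with machine-learning (ML) generated regressors presumes that the learner converges quickly to the true first step. We show that convergence can be dispensed with in the control-function model with a nonseparable outcome equation, an additive first stage, and errors independent of the instruments. The learner may remain wrong, in an unknown and non-classical way. If its output is complete for the true first step then, under tail and support conditions, potential-outcome distributions are identified, even when the control variable is not. Counterfactual averages can be written as linear functionals of an instrumental-variable regression of a *reweighted* outcome, in which the ML prediction is only an instrument. This gives a confidence interval that is valid in finite samples for every learner. It also gives a closed-form estimator that is root-$n$ asymptotically normal when two linear equations have smooth solutions, with no condition on the learner's accuracy. Under support and completeness conditions, solvability of these equations is necessary for regular root-$n$ estimation, and the estimator attains the efficiency bound. Identification fails if independence is weakened to mean independence.

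## 1 Introduction

Control functions are the standard remedy for endogeneity when the effect of a regressor varies with unobservables (Blundell and Powell, 2003; Imbens and Newey, 2009). One predicts the endogenous regressor from the instruments and conditions on the residual. With many or unstructured instruments, the prediction comes from ML, and the residual is an ML-generated regressor. Escanciano and Pérez-Izquierdo (2023), henceforth EP, construct locally robust moments for such problems, with the counterfactual average structural function (CASF) as a leading application. Their theory requires the learner's error to vanish in $L_2$ at a rate $n^{-r}$ with $r>1/3$.

Such a rate is hard to verify, and many learners are not even consistent. A polygenic score captures only part of the genetic component of an exposure. A pre-trained network does not improve as the researcher's sample grows. Linear instrumental variables tolerate this, because any function of a valid instrument is again valid. Control functions appear not to, because the wrong residual does not control for the confounder. Nonparametric instrumental variables (NPIV) tolerate a poor first step, but do not identify the average structural function in nonseparable models (Hahn and Ridder, 2011). It therefore seems that one must choose between unrestricted heterogeneity and robustness to the first step.

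This paper shows that both are available when the first stage is additive with independent errors. We call the resulting property *global robustness*: the identifying moment holds exactly, whatever the learner outputs.

A small example shows the mechanism. Let $X=g_0(Z)+V$, with $V$ standard normal and independent of $Z$, and let $Y=XV$. The slope $V$ has mean zero, so the average structural function is zero. Suppose the learner outputs $T$ and, given $T$, its error is normal with mean zero and variance $\kappa(T)$. Conditioning on the generated residual gives
$$
\mathbb E[Y\mid X=x,\ X-T=v]=\frac{xv}{1+\kappa(x-v)} .
$$
The implied average marginal effect is $-\mathbb E[\kappa'(T)/(1+\kappa(T))]$, which is spurious. NPIV also fails, since $\mathbb E[Y\mid Z]=1$ is solved by the constant one. Now multiply the outcome by a smooth, compactly supported counterfactual density $f^*$. Integration by parts gives
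$$
\mathbb E[f^*(X)Y-\rho(X)\mid T]=0,\qquad \rho(x)=\frac{d}{dx}\{xf^*(x)\},
$$
for every learner. The function $\rho$ has no structural meaning, but its integral is zero, which is the CASF. We show that this is general.

We make three contributions.

First, we prove identification from an inconsistent learner (Theorem 3.1). The only link we require between the learner and the true first step is completeness. With bounded variables, the whole latent structure is identified. With sub-Gaussian variables, the one remaining ambiguity is a normal component that can be moved between the first step and the control variable. This ambiguity does not affect potential-outcome distributions. No smoothness of the outcome equation and no validation data are needed.

Second, we give an NPIV representation of counterfactual averages (Proposition 4.1) and use it for inference. Theorem 5.1 provides a finite-sample confidence interval that is valid for every learner and every dimension of $Z$. Theorem 5.2 provides a root-$n$ asymptotically normal estimator, with no restriction on the learner's accuracy or on the degree of ill-posedness.

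Third, we determine the limits of these results. Theorem 5.3 gives a necessary and sufficient condition for the efficiency bound to be finite, and computes the bound. The learner's error enters through the variance alone. Proposition 3.1 shows that identification fails under mean independence.

The paper draws on two literatures. The first concerns generated regressors (Newey, Powell and Vella, 1999; Hahn and Ridder, 2013; Mammen, Rothe and Schienle, 2016). Recent work extends debiasing to conditional-distribution first steps (Escanciano and Gazzei, 2026), generated conditioning variables (Yang and Kimoto, 2026), and regression on estimated covariates (Wu et al., 2026). Higher-order orthogonality relaxes the required rates (Mackey, Syrgkanis and Zadik, 2018; Bonhomme et al., 2026). These approaches expand around the true first step and so need a consistent learner. The closest precedent for exact robustness is that two-stage least squares recovers the mean slope in certain linear random-coefficient models (Wooldridge, 1997; Heckman and Vytlacil, 1998). Chen, Zhang and Cui (2026) identify dose-response functions by weighting, under a different additivity condition.

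The second literature concerns latent variables and inverse problems. Schennach, White and Chalak (2012) and S. Wu (2024) handle an unobserved instrument using two measurements of it. Hu and Schennach (2008) use three conditionally independent measurements. We have one proxy, and $Y$ and $X$ remain dependent given the latent index. The first step of our identification proof matches zeros of Laplace transforms, an idea due to Gassiat, Le Corff and Lehéricy (2022) for signals with lighter than Gaussian tails. We add the treatment of heavier tails, where the decomposition is not unique, and the invariance of counterfactuals. Our use of two "bridge" equations follows Severini and Tripathi (2012), Miao, Geng and Tchetgen Tchetgen (2018), Kallus, Mao and Uehara (2021) and Bennett et al. (2022). Our interval follows the test-inversion approach of Santos (2012), and the kernel estimator is that of Zhang et al. (2023). We have not found the NPIV representation, or our analysis of that estimator, in earlier work.

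Section 2 presents the model and the parameters. Section 3 treats identification, Section 4 estimation, and Section 5 inference and efficiency. Section 6 concludes. Proofs are in the Appendix.

## 2 Setting and examples

### 2.1 Setting

The data are $n$ independent copies of $(Y,X,Z)$, with $Y$ and $X$ scalar, generated by
$$
Y=H(X,U),\qquad X=G+V,\qquad G=g_0(Z). \tag{2.1}
$$
The measurable function $H$ and the dimensions of $U$ and $Z$ are unrestricted. The potential outcome at treatment level $x$ is $H(x,U)$.

A learner $\hat g$, trained on other data and held fixed, produces $T=\hat g(Z)$. It may be a prediction of $X$, several predictions, or an embedding. We never assume that $T$ is close to $G$.

**Assumption 2.1.** $(U,V)$ is independent of $(G,T)$, and $\mathbb E V=0$.

This holds for every learner under the usual condition that $(U,V)$ is independent of $Z$, which is satisfied in EP's control-function simulation. We do not use that $G$ is a function of observables. The results therefore also cover an unobserved instrument $G$ with a single proxy $T$.

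We call $T$ *complete* if $\mathbb E[a(G)^2]<\infty$ and $\mathbb E[a(G)\mid T]=0$ imply $a(G)=0$ almost surely. This is the usual relevance condition of NPIV (Newey and Powell, 2003), and it does not require accuracy. It holds if $(G,T)$ is bivariate normal with any nonzero correlation. It also holds if $T$ equals $G$ with any positive probability and is otherwise an independent copy of $G$.

**Remark 2.1 (The raw instruments).** We work with $(Y,X,T)$. In the worst case over $g_0$, nothing is lost, by the structure-agnostic reasoning of Balakrishnan, Kennedy and Wasserman (2023). Let $Z=(T,\xi)$ with $\xi$ uniform on $[0,1]$ and independent of $T$. Choose $\Gamma$ so that $(\Gamma(T,\xi),T)$ has a prescribed law. For $\zeta\in[0,1]^N$, set
$$
g_\zeta(Z)=\Gamma\big(T,\ (N\xi+\zeta_{\lceil N\xi\rceil})\bmod 1\big).
$$
Every $g_\zeta$ gives the same law of $(G,T)$. Draw $\zeta$ uniformly. Unless two observations share a value of $\lceil N\xi_i\rceil$, the $\xi_i$ are then pure noise. That exception has probability at most $n^2/N$, and $N$ is arbitrary.

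### 2.2 Examples

Each parameter comes with a known weight $\varpi$. Define
$$
S=\varpi(X)Y,\qquad A(g)=\mathbb E[\varpi(g+V)H(g+V,U)].
$$
We assume $\mathbb E|S|<\infty$. Assumption 2.1 gives $\mathbb E[S\mid G,T]=A(G)$. Each parameter also comes with a set $\Omega$ containing $G$, a class of *admissible* functions $\rho$ with $\mathbb E|\rho(X)|<\infty$, and a functional $m(x,\rho)$ that is linear in $\rho$.

**Example 1 (CASF).** For a known density $f^*$ with $\int \mathbb E|H(x,U)|f^*(x)\,dx<\infty$, let
$$
\theta_0=\int \mathbb E[H(x,U)]f^*(x)\,dx .
$$
Take $\varpi=f^*$. Fubini's theorem and the substitution $x=g+V$ give $\theta_0=\int A(g)\,dg$. We consider two designs.

- *The line.* Here $\Omega=\mathbb R$, and admissible functions are Lebesgue integrable.
- *An interval.* Here $\Omega=[0,1]$ and $A$ vanishes outside $\Omega$, as it does under the usual common-support condition. Admissible functions have period one and are integrable on $\Omega$.

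In both designs we set $m(x,\rho)=\int_\Omega\rho$. Translation invariance of Lebesgue measure gives
$$
\int_\Omega \mathbb E[\rho(g+V)]\,dg=\int_\Omega\rho . \tag{2.2}
$$

**Example 2 (Shift policies and marginal effects).** Let $\theta_0=\mathbb E[H(X+c,U)]$, the mean outcome when every treatment is raised by $c$. Take $\varpi=1$, $\Omega=\mathbb R$ and $m(x,\rho)=\rho(x+c)$. Admissible functions satisfy $\mathbb E|\rho(X+c)|<\infty$. Differentiating at $c=0$, when this can be done under the expectations, gives the average marginal effect $\mathbb E[\partial_xH(X,U)]$, with $m(x,\rho)=\rho'(x)$.

## 3 Identification with an inconsistent first step

As a function of the observed $T$, the first stage has two sources of heterogeneity: $V$ and the learner's error. A control variable need not exist in such models (Kasy, 2011). The next theorem does not construct one.

**Theorem 3.1.** *Consider two models of the form (2.1), the second marked by tildes. Suppose that both satisfy Assumption 2.1, that $T$ is complete in both, and that they generate the same law of $(Y,X,T)$.*

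*(a) Suppose $\mathbb E\exp(|X|^{1+\epsilon})<\infty$ for some $\epsilon>0$, and that $G$ and $\tilde G$ have bounded densities that are positive almost everywhere on $\mathbb R$. Then, for almost every $x$, the joint law of $(H(x,U),X,T)$ is the same in the two models.*

*(b) Suppose $X$ is sub-Gaussian. After relabeling the models if necessary, there is $\sigma\ge0$ such that*
$$
V\overset{d}{=}\tilde V+\sigma N,\qquad (\tilde G,T)\overset{d}{=}(G+\sigma N,T),
$$
*where $N$ is an independent standard normal. If $\sigma=0$, the law of $(Y,X,G,T)$ is the same in the two models. In particular, this is so if $X$ is bounded, or if neither error has a nondegenerate normal convolution factor.*

Part (a) identifies the average and quantile structural functions, the CASF, and their analogues in any subpopulation defined by $X$. Part (b), when $\sigma=0$, identifies every parameter determined by the law of $(Y,X,G,V)$. This includes the second-step regression $\mathbb E[Y\mid X,V]$ and regressions on the generated regressor $G$. It also identifies the distribution of the learner's errors.

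The normal ambiguity is real. Let $(G,T)$ be bivariate normal with nonzero correlation, let $V$ be normal, and let $Y=X$. Moving an independent normal part of $V$ into $G$ gives another complete model with the same observables. Even the variance of the control variable is then unidentified, while part (a) still applies.

**Remark 3.1 (Heavy tails).** In part (a), the tail condition serves only to show that the ratio of the characteristic functions of $V$ and $\tilde V$, or its reciprocal, is bounded. This is automatic if both are zero-free with modulus of exact order $|\omega|^{\gamma}\exp(-c|\omega|^\beta)$ at infinity, where the constants may differ and $c\geq 0$. Within this class of ordinary smooth and supersmooth errors, part (a) holds for any tails, and completeness is needed only for $a\in L_2(\mathbb R)$.

EP's identifying assumptions are weaker than Assumption 2.1, and they do not support such a result.

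**Proposition 3.1.** *Replace Assumption 2.1 by the conditions that $\mathbb E[V\mid G,T]=0$ and that $U$ is independent of $(G,T)$ given $V$. Then there are two models with bounded variables and complete $T$ that generate the same law of $(Y,X,T)$ and have different CASFs. The first satisfies Assumption 2.1. In the second, the learner is exact.*

Consequently, any procedure based on $(Y,X,T)$ that is consistent under mean independence when given the true first step is inconsistent in the first model. Global robustness requires using independence.

## 4 Globally robust estimation

### 4.1 An instrumental-variable representation

An *outcome bridge* is an admissible function $\rho_0$ such that
$$
\mathbb E[\rho_0(g+V)]=A(g)\quad\text{for all }g\in\Omega. \tag{4.1}
$$
This equation involves neither $g_0$ nor the learner. If $V$ is standard Laplace and $A$ has two bounded, integrable derivatives, then $\rho_0=A-A''$ solves it. Note that $A$ inherits the smoothness of $x\mapsto\varpi(x)H(x,u)$. Section 5.2 gives further cases.

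**Proposition 4.1.** *Let Assumption 2.1 hold and let $\rho_0$ be an outcome bridge. In Examples 1 and 2, for every learner,*
$$
\mathbb E[S-\rho_0(X)\mid T]=0\qquad\text{and}\qquad \theta_0=\mathbb E[m(X,\rho_0)]. \tag{4.2}
$$

Both equations involve only observables. The unknown law of $V$ drops out because convolution with it commutes with shifts and preserves integrals. Example 2 shows that, in this model, the average derivative of the ordinary NPIV regression equals the structural average marginal effect, although the regression itself is not the average structural function.

An *instrument bridge* is a function $w_0$ such that $\mathbb E[w_0(T)\rho(X)]=\mathbb E[m(X,\rho)]$ for all $\rho$ under consideration. For the CASF, by (2.2), it suffices that $G$ has a positive density $f_G$ on $\Omega$ and
$$
\mathbb E[w_0(T)\mid G]=1/f_G(G), \tag{4.3}
$$
provided the expectations exist. Define
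$$
\psi(\rho,w,\theta)=m(X,\rho)+w(T)\{S-\rho(X)\}-\theta .
$$
Then (4.2) gives
$$
\mathbb E[\psi(\rho,w,\theta_0)]=-\mathbb E[(w-w_0)(T)\,(\rho-\rho_0)(X)].
$$
The remainder contains no term in $\hat g-g_0$.

### 4.2 The estimator

Let $\mathcal H_X$ and $\mathcal H_T$ be separable reproducing kernel Hilbert spaces with measurable kernels $k_X$ and $k_T$. The elements of $\mathcal H_X$ are admissible, and $m(x,\rho)=\langle\ell_x,\rho\rangle$ for some $\ell_x\in\mathcal H_X$. Define $M:\mathcal H_X\to\mathcal H_T$, $r\in\mathcal H_T$ and $\ell\in\mathcal H_X$ by
$$
M\rho=\mathbb E[\rho(X)k_T(T,\cdot)],\qquad r=\mathbb E[S\,k_T(T,\cdot)],\qquad \ell=\mathbb E[\ell_X].
$$
An outcome bridge in $\mathcal H_X$ satisfies $M\rho_0=r$. An instrument bridge in $\mathcal H_T$ satisfies $M^*w_0=\ell$. Let $\hat M,\hat r,\hat\ell$ replace expectations by sample means $\mathbb P_n$, and set
$$
\hat\rho=\operatorname*{argmin}_{\rho\in\mathcal H_X}\ \|\hat r-\hat M\rho\|^2+\frac{\|\rho\|^2}{n},\qquad
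\hat w=\operatorname*{argmin}_{w\in\mathcal H_T}\ \|\hat\ell-\hat M^*w\|^2+\frac{\|w\|^2}{n}.
$$
The estimator and its variance estimator are
$$
\hat\theta=\mathbb P_n[m(X,\hat\rho)],\qquad \hat\sigma^2=\mathbb P_n[\psi(\hat\rho,\hat w,\hat\theta)^2].
$$
With Gram matrices $K_X,K_T$ and $\mathbf S=(S_1,\dots,S_n)'$, one has $\hat\rho=\sum_i a_ik_X(X_i,\cdot)$, where $a=(K_TK_X+nI)^{-1}K_T\mathbf S$. No residual is formed, and the penalty does not depend on any unknown smoothness.

**Remark 4.1 (Included covariates).** If Assumption 2.1 holds conditionally on covariates $C$, Theorem 3.1 applies to each conditional law. Proposition 4.1 and Theorem 5.2 hold, with the same proofs, after adding $C$ as an argument of $\rho$, $w$ and $m$. The smoothness they require then grows with the dimension of $C$, but not with the number of excluded instruments.

## 5 Inference and asymptotic theory

### 5.1 General results

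The first result concerns the CASF and makes no assumption about the learner. It also allows the outcome bridge to be approximate.

**Assumption 5.1.** In Example 1, $k_T(t,t)\le1$ and $\kappa^2=\mathbb E[k_X(X,X)]<\infty$. For known constants $R,b,\eta$, some $\rho_*\in\mathcal H_X$ satisfies the following.

- **a.** $\|\rho_*\|\le R$ and $|S-\rho_*(X)|\le b$.
- **b.** The function $g\mapsto A(g)-\mathbb E[\rho_*(g+V)]$ has supremum norm and $L_1$ norm at most $\eta$ on $\Omega$.

Put $\epsilon_n=\eta+b\{1+\sqrt{2\log(1/\alpha)}\}/\sqrt n$. Let $\mathcal C_n$ be the interval of points within $\eta$ of
$$
\Big\{\int_\Omega\rho:\ \|\rho\|\le R,\ \|\hat r-\hat M\rho\|\le\epsilon_n\Big\}.
$$

**Theorem 5.1.** *Under Assumptions 2.1 and 5.1, for every $n$, every $g_0$ and every learner, $P(\theta_0\in\mathcal C_n)\ge1-\alpha$ and*
$$
\mathbb E[\operatorname{length}(\mathcal C_n)]\le2\eta+2\inf_{w\in\mathcal H_T}\Big\{\Big(\epsilon_n+\frac{R\kappa}{\sqrt n}\Big)\|w\|+R\|\ell-M^*w\|\Big\}.
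$$
*Suppose $\eta=0$. The expected length tends to zero if $T$ is complete, $G$ has a positive density on $\Omega$, and $\mathcal H_T$ is dense in $L_2(P_T)$. It is $O(n^{-1/2})$ if $\mathcal H_T$ contains an instrument bridge.*

A poor learner thus widens the interval but cannot invalidate it. For asymptotic normality, in either example, we use the following conditions.

**Assumption 5.2.**

- **a.** $\mathbb E[k_T(T,T)\{S^2+k_X(X,X)\}]<\infty$ and $\mathbb E\|\ell_X\|^2<\infty$.
- **b.** There are an outcome bridge $\rho_0\in\mathcal H_X$ and an instrument bridge $w_0\in\mathcal H_T$.
- **c.** $M$ and $M^*$ are injective.

For scalar $T$ and Sobolev spaces, part b asks for more than half a derivative. Part c is qualitative: the singular values of $M$ may decay arbitrarily fast.

**Theorem 5.2.** *Under Assumptions 2.1 and 5.2,*
$$
\sqrt n(\hat\theta-\theta_0)=\sqrt n\,\mathbb P_n[\psi(\rho_0,w_0,\theta_0)]+o_p(1)\xrightarrow{d}N(0,\sigma_0^2),
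$$
*where $\sigma_0^2=\mathbb E[\psi(\rho_0,w_0,\theta_0)^2]$. Moreover, $\hat\sigma^2\xrightarrow{p}\sigma_0^2$.*

We next ask whether the two bridges are needed, and whether $\sigma_0^2$ can be improved. Consider the CASF on the line. Perturb the law $P$ of $(Y,X,G,T)$ by
$$
dP_\tau=\{1+\tau a(G,T)\}\{1+\tau c(Y,X,G)\}\,dP, \tag{5.1}
$$
where $a$ and $c$ are bounded, $\mathbb Ea=0$ and $\mathbb E[c\mid X,G]=0$. For small $\tau$ these laws satisfy (2.1) and Assumption 2.1, with the law of $V$ unchanged. The score of the observed data is $s=\mathbb E[a+c\mid Y,X,T]$. Let $\dot\theta$ be the derivative of the CASF at $\tau=0$, and define
$$
\mathcal V=\sup_{a,c}\ \dot\theta^2/\mathbb E[s^2],
$$
with $0/0=0$. By the convolution theorem (van der Vaart, 1998, Chapter 25), every regular root-$n$ estimator has asymptotic variance at least $\mathcal V$, and none exists if $\mathcal V=\infty$.

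**Assumption 5.3.**

- **a.** The law of $(Y,X,G,T)$ has the same null sets as the product of its marginals. The outcome $Y$ is nondegenerate, and $X$ and $G$ have positive densities on $\mathbb R$.
- **b.** For $D=T$ and for $D=X$: if $\mathbb E[|a(D)|\mid G]<\infty$ and $\mathbb E[a(D)\mid G]=0$ almost surely, then $a(D)=0$ almost surely.

**Theorem 5.3.** *Under Assumptions 2.1 and 5.3, $\mathcal V<\infty$ if and only if there are measurable $\rho_0$ and $w_0$ such that*
$$
\mathbb E[\rho_0(X)\mid G]=A(G),\qquad \mathbb E[w_0(T)\mid G]=1/f_G(G),\qquad \mathbb E[w_0(T)^2\{S-\rho_0(X)\}^2]<\infty .
$$
*In that case $\mathcal V$ equals the last expectation.*

When these solutions satisfy Assumption 5.2, $\hat\theta$ is therefore efficient. The paths (5.1) hold the law of $V$ fixed, so not knowing that law costs nothing, even where it is unidentified. Writing $s_0^2(G)=\mathbb E[\{S-\rho_0(X)\}^2\mid G]$, we have
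$$
\mathcal V=\mathbb E\Big[\frac{s_0^2(G)}{f_G(G)^2}\Big]+\mathbb E\big[s_0^2(G)\operatorname{Var}(w_0(T)\mid G)\big].
$$
The first term is the variance of the same influence function when $T=G$. The second is the additional cost of the learner's errors.

### 5.2 Regularity conditions for some examples

We verify the assumptions for two inconsistent learners. Let $W^s$ denote the $L_2$-Sobolev space of order $s$.

**Proposition 5.1.** *Consider Example 1 under Assumption 2.1.*

*(a) Let $\Omega=[0,1]$, let $S$ be bounded, and let $f_G$ be Lipschitz and positive on $\Omega$. Suppose that $|\mathbb Ee^{2\pi ikV}|\ge c(1+|k|)^{-\beta}$ for all integers $k$ and some $c>0$, and that $A\in W^{\beta+1}(\mathbb R)$. Let $T$ equal $G$ with probability $p\in(0,1]$ and be an independent copy of $G$ otherwise. Then Assumption 5.2 holds with $\mathcal H_X$ the periodic space $W^1$, $\mathcal H_T=W^1[0,1]$, and*
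$$
w_0=\{1/f_G-(1-p)\}/p .
$$

*(b) Let $\Omega=\mathbb R$, and let $T$, $G-T$, $V$ and $\varepsilon$ be independent, centered, nondegenerate normals. Let $Y=h_1(X)+h_2(X)V+\varepsilon$, where $h_1,h_2,f^*$ are twice continuously differentiable and $f^*$ has compact support. If $\operatorname{Var}(T)>\operatorname{Var}(X)/2$, then Assumptions 5.2 and 5.3 hold for suitable spaces, with*
$$
\rho_0=f^*h_1+\operatorname{Var}(V)(f^*h_2)',\qquad w_0=1/f_T .
$$

In part (a), $p$ is unknown and may be arbitrarily small. A learner that returns pure noise for most of the population still supports root-$n$ inference, with an otherwise unrestricted outcome equation. Part (b) shows that Theorems 5.2 and 5.3 can apply together.

## 6 Conclusion

In the control-function model with an additive first stage and independent errors, an ML first step needs to be relevant but need not be accurate. Counterfactual distributions are identified from a complete learner, and counterfactual averages admit inference in which the learner's errors affect precision only.

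The results have limits. They do not cover propensity scores or nonadditive first stages, and they do not remove the cost of high-dimensional included covariates. Theorem 5.2 treats a frozen learner; a learner that changes with $n$ is covered by Theorem 5.1. The sufficient condition for root-$n$ inference asks for smooth bridges, whereas the necessary condition asks only for finite variance. Finally, we have not constructed a consistent estimator for every case identified by Theorem 3.1.

## Appendix: Proofs of the results

### Proof of Theorem 3.1

For bounded measurable $w$ and $z\in\mathbb C$, put
$$
\Phi_w(z)=\mathbb E[w(T)e^{zG}],\qquad L(z)=\mathbb Ee^{zV}.
$$
For bounded measurable $\varphi(y,x)$, put $A_\varphi(g)=\mathbb E[\varphi(H(g+V,U),g+V)]$. Then $\mathbb E[\varphi(Y,X)\mid G,T]=A_\varphi(G)$. Since the two models agree on observables,
$$
\mathbb E[w(T)A_\varphi(G)]=\mathbb E[w(T)\tilde A_\varphi(\tilde G)]. \tag{A.1}
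$$

*Step 1: the two errors differ by the exponential of a polynomial.* For real $z$, independence gives $\mathbb E[e^{zG}]L(z)=\mathbb Ee^{zX}$. In part (a), the right side is at most $C\exp(|z|^{1+1/\epsilon})$. In part (b), it is at most $C\exp(Cz^2)$. Hence both factors are finite, and $\Phi_w$ and $L$ are entire. Also $\mathbb Ee^{zG}\ge e^{z\mathbb EG}$ for real $z$, and $|L(z)|\le L(\operatorname{Re}z)$ for complex $z$. So $L$ has finite order, and order at most two in part (b). The same holds in the second model, and
$$
\Phi_w(z)L(z)=\mathbb E[w(T)e^{zX}]=\tilde\Phi_w(z)\tilde L(z). \tag{A.2}
$$

Fix $z_0\in\mathbb C$. The variable $e^{z_0G}$ is square integrable and nonzero. By completeness, $\Phi_w(z_0)\ne0$ for some bounded $w$. By (A.2), $L$ vanishes at $z_0$ to at least the order of $\tilde L$. Exchanging the models shows that the two orders are equal.

Thus $L$ and $\tilde L$ have the same zeros with the same multiplicities. Hadamard's factorization theorem gives $L=e^q\tilde L$ for a polynomial $q$, of degree at most two in part (b). Both functions are positive on $\mathbb R$ and equal one at zero, so we may take $q(0)=0$ with real coefficients. Dividing (A.2) by $\tilde L$ gives
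$$
\tilde\Phi_w=e^{q}\,\Phi_w\quad\text{for every bounded }w. \tag{A.3}
$$

*Step 2: part (b).* We have $q'(0)=\mathbb EV-\mathbb E\tilde V=0$ and $q''(0)=\operatorname{Var}V-\operatorname{Var}\tilde V$. Label the models so that the latter equals $\sigma^2\ge0$. Then $q(z)=\sigma^2z^2/2$. The identity $L=e^q\tilde L$ and (A.3) give the two equalities in distribution. If $X$ is bounded, so is $V$, which forces $\sigma=0$.

If $\sigma=0$, then $(G,T)$ and $(\tilde G,T)$ have the same law. Equation (A.1) and completeness give $A_\varphi(G)=\tilde A_\varphi(G)$ almost surely. The conditional laws of $(Y,X)$ given $(G,T)$ therefore agree.

*Step 3: part (a).* Let $\chi(\omega)=e^{q(i\omega)}$ for real $\omega$. Because $q$ has real coefficients, $\log|\chi(\omega)|$ is an even polynomial, so it is bounded above or bounded below. Exchanging the models replaces $\chi$ by $1/\chi$. We may therefore assume that $\chi$ is bounded.

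Let $\mu_w(g)=\mathbb E[w(T)\mid G=g]f_G(g)$, and define $\tilde\mu_w$ likewise. These functions are bounded and integrable, hence in $L_2(\mathbb R)$. Their Fourier transforms are $\Phi_w(i\omega)$ and $\chi(\omega)\Phi_w(i\omega)$.

Take $\varphi(y,x)=e^{i\nu y}\varphi_2(x)$ with $\nu$ real and $\varphi_2$ bounded and integrable. Then $A_\varphi$ and $\tilde A_\varphi$ are bounded and integrable. Write $\mathcal Fa(\omega)=\int a(g)e^{-i\omega g}dg$. Since $\chi$ is bounded, there is $a\in L_2(\mathbb R)$ with $\mathcal Fa=\chi\,\mathcal F\tilde A_\varphi$. By Parseval's identity,
$$
\int\tilde A_\varphi\,\tilde\mu_w=\frac1{2\pi}\int\mathcal F\tilde A_\varphi(\omega)\chi(\omega)\Phi_w(i\omega)\,d\omega=\int a\,\mu_w .
$$
Together with (A.1), this gives $\mathbb E[(A_\varphi-a)(G)\mid T]=0$. The function $A_\varphi-a$ is in $L_2(P_G)$ because $f_G$ is bounded. Completeness and $f_G>0$ give $A_\varphi=a$ almost everywhere. By continuity, $\mathcal FA_\varphi=\chi\,\mathcal F\tilde A_\varphi$ everywhere.

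The substitution $x=g+V$ shows that
$$
\mathcal FA_\varphi(\omega)=\int\varphi_2(x)e^{-i\omega x}\,\mathbb E[e^{i\nu H(x,U)+i\omega V}]\,dx .
$$
Since $\varphi_2$ is arbitrary, for each $(\nu,\omega)$ and almost every $x$,
$$
\mathbb E[e^{i\nu H(x,U)+i\omega V}]=\chi(\omega)\,\mathbb E[e^{i\nu\tilde H(x,\tilde U)+i\omega\tilde V}]. \tag{A.4}
$$
Using rational $(\nu,\omega)$ and continuity, one null set of $x$ serves for all $(\nu,\omega)$.

Multiply (A.4) by $\Phi_w(i\omega)$ and use (A.3) and Assumption 2.1. The result is that $\mathbb E[w(T)e^{i\nu H(x,U)+i\omega X}]$ is the same in both models, for all $w,\nu,\omega$. This proves (a).

For Remark 3.1, define $\chi$ directly as the ratio of the two characteristic functions. Then (A.2) and (A.3) hold on the imaginary axis with $\chi$ in place of $e^q$, and Step 3 applies unchanged. ∎

### Proof of Proposition 3.1

Let $T$ be uniform on $[0,1]$. Let $\pi$ be a smooth nonzero function supported in $[1/4,3/4]$, with $0\le\pi\le1/4$. Let $u$ be the uniform density on $[-1/4,1/4]$. Given $T=t$, let $G=t$ with probability $1-\pi(t)$, and otherwise draw $G-t$ from $u$.

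Then $\mathbb E[G\mid T]=T$, and $G$ has density $f_G=1-\pi+\pi*u\in[3/4,5/4]$ on $[0,1]$. This density is not constant, because $\pi*u$ has larger support than $\pi$. The operator $a\mapsto\mathbb E[a(G)\mid T=\cdot\,]=(1-\pi)a+\pi\,(a*u)$ is bounded below by $1/2$ on $L_2[0,1]$. So $T$ is complete.

Let $f^*$ be uniform on $[0,1]$, and let $b=(f_G-1)1_{[0,1]}$.

*First model.* Let $U=V$ be uniform on $[-2,2]$ and independent of $(G,T)$. Let $H(x,v)=1_{[0,1]}(x)\,b(x-v)$. The CASF is $\frac14\int b=0$.

*Second model.* Let $\tilde G=T$, $\tilde V=X-T$ and $\tilde U=(\tilde V,U_0)$, with $U_0$ an independent uniform on $[0,1]$. For $x$ and $x-v$ in $[0,1]$, let $\tilde H(x,v,u_0)$ be the $u_0$-quantile of $Y$ given $X=x$ and $T=x-v$ in the first model. Set it to zero otherwise. This model reproduces the law of $(Y,X,T)$, satisfies the weaker assumptions, and has a complete learner.

The density of $V$ is constant on $[-2,2]$. Hence $\mathbb E[Y\mid X=x,T=t]=\mathbb E[b(G)\mid T=t]$ for $x,t\in[0,1]$, and $\tilde V$ has density $1/4$ on $[-1,1]$. The CASF in the second model is therefore
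$$
\frac14\int_0^1\mathbb E[b(G)\mid T=t]\,dt=\frac14\int bf_G=\frac14\int b^2>0. \qquad∎
$$

### Proof of Proposition 4.1

By Assumption 2.1 and (4.1),
$$
\mathbb E[\rho_0(X)\mid G,T]=A(G)=\mathbb E[S\mid G,T].
$$
Conditioning on $T$ gives the first equation. In Example 1, (2.2) gives $\theta_0=\int_\Omega A=\int_\Omega\rho_0$. In Example 2,
$$
\theta_0=\mathbb E[A(G+c)]=\mathbb E[\rho_0(G+c+V)]=\mathbb E[\rho_0(X+c)]. \qquad∎
$$

### Proof of Theorem 5.1

The element $\hat r-\hat M\rho_*$ is the average of the independent terms $\{S_i-\rho_*(X_i)\}k_T(T_i,\cdot)$, each of norm at most $b$. Its mean has norm at most $\eta$, by conditioning on $(G,T)$ and Assumption 5.1.b.

Its distance from its mean has expectation at most $b/\sqrt n$, and changes by at most $2b/n$ when one observation changes. McDiarmid's inequality gives $\|\hat r-\hat M\rho_*\|\le\epsilon_n$ with probability at least $1-\alpha$. By (2.2), $|\theta_0-\int_\Omega\rho_*|\le\eta$. This proves coverage.

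If $\rho_1$ and $\rho_2$ satisfy the constraints, then for any $w\in\mathcal H_T$,
$$
\langle\ell,\rho_1-\rho_2\rangle=\langle w,\hat M(\rho_1-\rho_2)\rangle+\langle\ell-\hat M^*w,\rho_1-\rho_2\rangle\le2\epsilon_n\|w\|+2R\|\ell-\hat M^*w\| .
$$
The Hilbert–Schmidt norm satisfies $\mathbb E\|\hat M-M\|_{HS}^2\le\kappa^2/n$, and the length bound follows. Taking $w=w_0$ gives the root-$n$ statement.

For the remaining statement, it suffices that $\ell$ lie in the closure of the range of $M^*$, that is, be orthogonal to the kernel of $M$. Let $M\rho=0$. Density of $\mathcal H_T$ gives $\mathbb E[\rho(X)\mid T]=0$. Completeness then gives $\mathbb E[\rho(g+V)]=0$ for almost every $g\in\Omega$. By (2.2), $\langle\ell,\rho\rangle=0$. ∎

### Proof of Theorem 5.2

The proof rests on the following lemma.

**Lemma A.1.** *Let $M$ be a bounded operator between separable real Hilbert spaces, with $M$ and $M^*$ injective. Suppose that $\|\hat M-M\|=O_p(n^{-1/2})$. Suppose also that $\hat r-\hat M\rho_0$ is an average of $n$ independent copies of an element $\zeta$ with $\mathbb E\zeta=0$ and $\mathbb E\|\zeta\|^2<\infty$. Then the minimizer $\hat\rho$ of $\|\hat r-\hat M\rho\|^2+\|\rho\|^2/n$ satisfies*
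$$
\|\hat\rho-\rho_0\|=o_p(1),\qquad\|\hat r-\hat M\hat\rho\|=o_p(n^{-1/2}).
$$

*Proof.* For a bounded operator $B$, define $J_B(x,y)=(B^*y,-Bx)$ on the direct sum of the two spaces. This operator is skew-adjoint, so $I+J_B$ is invertible and its inverse has norm at most one.

Put
$$
B=\sqrt n\hat M,\quad x=\hat\rho-\rho_0,\quad y=\sqrt n(\hat M\hat\rho-\hat r),\quad \xi_n=\sqrt n(\hat r-\hat M\rho_0).
$$
The first-order condition for $\hat\rho$ is $x+B^*y=-\rho_0$, and by definition $y-Bx=-\xi_n$. Hence
$$
(x,y)=-(I+J_B)^{-1}(\rho_0,\xi_n).
$$

Let $E_n=\sqrt n(\hat M-M)$ and $R_n=(I+\sqrt nJ_M)^{-1}$. The resolvent identity gives
$$
(I+J_B)^{-1}=\{I-(I+J_B)^{-1}J_{E_n}\}R_n .
$$
Therefore
$$
\|(x,y)\|\le(1+\|E_n\|)\,\|R_n(\rho_0,\xi_n)\| .
$$

The operator $J_M$ is injective and skew-adjoint, so it has dense range. On that range, $R_nJ_Mv=(v-R_nv)/\sqrt n\to0$. Since $\|R_n\|\le1$, it follows that $R_nv\to0$ for every $v$. In particular, $R_n(\rho_0,0)\to0$.

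Finally, $R_n$ is nonrandom, so $\mathbb E\|R_n(0,\xi_n)\|^2=\mathbb E\|R_n(0,\zeta)\|^2$. This tends to zero by dominated convergence. As $\|E_n\|=O_p(1)$, we conclude that $\|(x,y)\|=o_p(1)$. ∎

Assumption 5.2.a gives $\mathbb E\|\hat M-M\|_{HS}^2=O(1/n)$. By Proposition 4.1, the lemma applies to $\hat\rho$ with $\zeta=\{S-\rho_0(X)\}k_T(T,\cdot)$. With the two spaces exchanged, it applies to $\hat w$ with $\zeta=\ell_X-w_0(T)k_X(X,\cdot)$. In particular, $\|\hat w-w_0\|=o_p(1)$ and $\|\hat\ell-\hat M^*w_0\|=O_p(n^{-1/2})$.

Since $\theta_0=\langle\ell,\rho_0\rangle$,
$$
\begin{aligned}
\hat\theta-\theta_0={}&\langle\hat\ell-\ell,\rho_0\rangle+\langle w_0,\hat r-\hat M\rho_0\rangle\\
&+\langle\hat\ell-\hat M^*w_0,\hat\rho-\rho_0\rangle+\langle w_0,\hat M\hat\rho-\hat r\rangle .
\end{aligned}
$$
The first line equals $\mathbb P_n[\psi(\rho_0,w_0,\theta_0)]$. Both terms in the second line are $o_p(n^{-1/2})$ by the lemma. The central limit theorem gives the first claim.

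The reproducing property gives, simultaneously for all observations,
$$
|\psi(\hat\rho,\hat w,\hat\theta)-\psi(\rho_0,w_0,\theta_0)|\le o_p(1)\Big[1+\|\ell_X\|+k_T(T,T)^{1/2}\{|S|+k_X(X,X)^{1/2}\}\Big].
$$
The bracket is square integrable. The law of large numbers then gives $\hat\sigma^2\xrightarrow{p}\sigma_0^2$. ∎

### Proof of Theorem 5.3

Along (5.1), the function $A(g)$ changes by $\tau\,\mathbb E[Sc\mid G=g]$. Since the CASF is $\int A$,
$$
\dot\theta=\mathbb E[Sc/f_G(G)].
$$
This is finite, because $\mathbb E[|S|/f_G(G)]=\int \mathbb E|H(x,U)|f^*(x)\,dx$.

*Necessity.* Suppose $\mathcal V<\infty$. Then $s\mapsto\dot\theta$ is a bounded linear functional on the space of scores. The Riesz representation theorem gives a function $\phi(Y,X,T)$ with $\mathbb E\phi=0$, $\mathbb E\phi^2=\mathcal V$, and
$$
\mathbb E[\phi\,(a+c)]=\mathbb E[Sc/f_G(G)]\quad\text{for all }a,c. \tag{A.5}
$$

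Taking $c=0$ gives $\mathbb E[\phi\mid G,T]=0$. Taking $a=0$ shows that $\mathbb E[\phi\mid Y,X,G]-S/f_G(G)$ is a function of $(X,G)$ only.

Given $(Y,X,G)$, the law of $T$ is its law given $G$. By Assumption 5.3.a and Fubini's theorem, for almost every $(y,y',x)$,
$$
\mathbb E[\phi(y,x,T)-\phi(y',x,T)\mid G]=\frac{f^*(x)(y-y')}{f_G(G)}\quad\text{almost surely}, \tag{A.6}
$$
where the conditional expectation converges absolutely.

Choose one such triple with $f^*(x)(y-y')\ne0$. Dividing by this number defines a function $w_0$ with $\mathbb E[w_0(T)\mid G]=1/f_G(G)$. Apply Assumption 5.3.b with $D=T$ to (A.6). For almost every $(y,y',x,t)$,
$$
\phi(y,x,t)-\phi(y',x,t)=f^*(x)(y-y')w_0(t).
$$
Fixing $y'$, we obtain $\phi=w_0(T)S-\xi(X,T)$ for some measurable $\xi$.

The condition $\mathbb E[\phi\mid G,T]=0$ now reads, for almost every $t$,
$$
\mathbb E[\xi(X,t)\mid G]=w_0(t)A(G)\quad\text{almost surely}.
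$$
Choose such a $t$ with $w_0(t)\ne0$, and put $\rho_0=\xi(\cdot,t)/w_0(t)$. Then $\mathbb E[\rho_0(X)\mid G]=A(G)$. Assumption 5.3.b with $D=X$ gives $\xi(X,T)=w_0(T)\rho_0(X)$ almost surely. Thus $\phi=w_0(T)\{S-\rho_0(X)\}$, and $\mathcal V$ has the stated value.

*Sufficiency.* Given $\rho_0$ and $w_0$ as in the theorem, define $\phi=w_0(T)\{S-\rho_0(X)\}$. Then
$$
\mathbb E[\phi\mid G,T]=0,\qquad \mathbb E[\phi\mid Y,X,G]=\frac{S-\rho_0(X)}{f_G(G)} .
$$
The variable $\rho_0(X)/f_G(G)$ is integrable, as the difference of two integrable variables. It is orthogonal to $c$ because $\mathbb E[c\mid X,G]=0$. So (A.5) holds, which means $\dot\theta=\mathbb E[\phi s]$.

The Cauchy–Schwarz inequality gives $\mathcal V\le\mathbb E\phi^2<\infty$. Equality follows from the first part, since Assumption 5.3.b makes $\rho_0$ and $w_0$ unique. ∎

### Proof of Proposition 5.1

(a) The kernels and $S$ are bounded, so Assumption 5.2.a holds. The periodic extension of $A$ is in the periodic space $W^{\beta+1}$. Let $A_k$ be its Fourier coefficients. Then
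$$
\rho_0(x)=\sum_k\frac{A_k}{\mathbb Ee^{2\pi ikV}}\,e^{2\pi ikx}
$$
lies in $\mathcal H_X$ and solves (4.1).

The pair $(G,T)$ is exchangeable, and
$$
\mathbb E[a(G)\mid T]=p\,a(T)+(1-p)\mathbb E[a(G)].
$$
This operator is injective: if the left side vanishes, taking expectations gives $\mathbb E[a(G)]=0$, and then $a=0$. The same formula shows that the stated $w_0$, which is Lipschitz, satisfies (4.3).

If $M\rho=0$, then $\mathbb E[\rho(X)\mid T]=0$. Hence $\mathbb E[\rho(g+V)]=0$ on $[0,1]$, and every Fourier coefficient of $\rho$ vanishes. If $M^*w=0$, then $\mathbb E[w(T)e^{2\pi ikG}]=0$ for every $k$. Hence $\mathbb E[w(T)\mid G]=0$, and $w=0$.

(b) Put $v_1=\operatorname{Var}T$ and $v_2=\operatorname{Var}(X-T)$, so that $v_1>v_2$. We can therefore choose $\gamma$ with
$$
\frac1{2v_1}<\gamma<\frac14\Big(\frac1{v_1}+\frac1{v_2}\Big).
$$
Let $\mathcal H_T=\{e^{\gamma t^2}a(t):a\in W^1(\mathbb R)\}$, with the norm of $a$. Let $\mathcal H_X$ consist of the functions in $W^1(\mathbb R)$ that vanish outside a bounded open interval $I$ containing the support of $f^*$.

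Gaussian integration by parts shows that the stated $\rho_0\in\mathcal H_X$ solves (4.1). The function $w_0=1/f_T$ satisfies (4.3) because $G-T$ is independent of $T$. It lies in $\mathcal H_T$ by the lower bound on $\gamma$.

Both $S$ and $k_X(X,X)$ vanish unless $X\in I$. Given $X$, the variable $T$ is normal with variance $(1/v_1+1/v_2)^{-1}$. The upper bound on $\gamma$ therefore gives Assumption 5.2.a.

If $M\rho=0$, then $\mathbb E[\rho(X)\mid T]=0$. If $M^*w=0$, then $\mathbb E[w(T)\mid X=x]=0$ for $x\in I$. All the conditional laws involved are normal location families. Uniqueness of two-sided Laplace transforms gives $\rho=0$ and $w=0$, and also Assumption 5.3.b. Finally, $(Y,X,G,T)$ has a positive density on $\mathbb R^4$, which gives Assumption 5.3.a. ∎
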